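\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Simpler proofs for five problems of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove, at full strength, the five main theorems of a recent paper of
Alexeev, Putterman, Sawhney, Sellke and Valiant. Their longest argument, which
produces a sequence with exponential sums $O(\sqrt{k\log 2k})$, is replaced by
one union bound and a one-line recursion. The same recursion, combined with a
theorem of Spencer, gives the optimal bound $O(\sqrt k)$. We also give shorter
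elementary constructions for ordinary lines, for $4$-critical graphs with few
chords, and for the failure of a sparse Erd\H{o}s--Tur\'an inequality. The
finiteness theorem on primes $n-ak^2$ is derived directly from the bounds of
Burgess and Siegel.
\end{abstract}

\maketitle

\section{Introduction}

Alexeev, Putterman, Sawhney, Sellke and Valiant \cite{APSSV} settled five
unrelated questions of Erd\H{o}s, with one main theorem for each. We take these
theorems in their original order. The sections below are independent of each
other, and none of them relies on a result proved in \cite{APSSV}.

Section~\ref{sec:960} constructs planar sets with $n^2/12-O(n)$ ordinary lines
and no ordinary triangle. We keep the idea from \cite{APSSV} of deleting a
subgroup of index $7$ from a cyclic group. The theory of real elliptic curves is
replaced by the addition formula for the sine, and a symmetric choice of the
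leftover points avoids computing their graphs one by one.

Section~\ref{sec:987} contains the largest simplification. It concerns sequences
whose exponential sums at frequency $k$ are $O(\sqrt{k\log 2k})$, uniformly in
the length. The proof in \cite{APSSV} fixes all binary digits at once and then
controls blocks of every length, position and frequency scale. We choose one
digit at a time, which leaves a finite problem about signs at each step. Random
signs give the bound of \cite{APSSV}. Signs supplied by a theorem of Spencer
\cite{Spencer} give $O(\sqrt k)$, which matches the lower bound of Clunie
\cite{Clunie} and appears to be new.

Section~\ref{sec:1091} gives large $4$-critical graphs whose cycles have
boundedly many chords. The example in \cite{APSSV}, which Chen and Ning
\cite{CN} later extended to higher chromatic numbers, propagates a color along a
chain of pentagons. We replace the whole chain by one odd cycle, so no
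propagation is needed. The number of chords drops from ten to nine, and to five
for infinitely many orders.

Section~\ref{sec:990} shows that the degree in the Erd\H{o}s--Tur\'an inequality
cannot be replaced by the number of terms. The proof in \cite{APSSV} creates a
root of high multiplicity from a Vandermonde identity and then estimates the
coefficients asymptotically. We write down the coefficients and count sign
changes.

Section~\ref{sec:nt} treats primes of the form $n-ak^2$. Here the gain is modest
and we claim no new idea. The proof in \cite{APSSV} is a brief deduction from a
theorem of Pollack \cite{Pollack}. Ours is simpler only when the proof of that
theorem is counted as part of the argument.

\subsection*{Comment on the use of AI}
This note was written by an AI model. It has not been refereed or formally
verified.

\subsection*{Problem numbers}
In Bloom's catalogue \cite{Bloom} the five questions carry the numbers 960, 987,
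1091, 990 and 1141, in the order treated here.

\section[Problem 960]{Ordinary lines without an ordinary triangle}\label{sec:960}

\subsection{Statement}

A line is \emph{ordinary} for a finite set $A\subset\RR^2$ if it contains
exactly two points of $A$. Let $G_A$ be the graph on $A$ whose edges are the
pairs spanning ordinary lines. Let $F_{r,k}(n)$ be the largest number of edges
of $G_A$ among $n$-point sets $A$ with no $k$ points collinear and no $K_r$ in
$G_A$. Erd\H{o}s \cite{Er84} hoped that $F_{r,k}(n)=o(n^2)$. The following is
\cite[Theorem~2.1]{APSSV}.

\begin{theorem}\label{thm:960}
For each $n\ge72$ there is an $n$-point set $A$ with no four points collinear
for which $G_A$ is bipartite and has at least $n^2/12-10n/3$ edges. Hence
$F_{r,k}(n)\ge n^2/12-10n/3$ whenever $r\ge3$ and $k\ge4$.
\end{theorem}

\subsection{An explicit cubic}

For $\theta\in\RR/\pi\ZZ$ with $\theta\ne\pi/2$, put
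\[
P(\theta)=(\tan\theta,\ \sin2\theta).
\]
The map $P$ is injective. The next lemma is the classical group law on an
acnodal cubic. Such curves are a standard source of examples in this subject;
see Green and Tao \cite{GT} and, in dual form, F\"uredi and Pal\'asti \cite{FP}.

\begin{lemma}\label{lem:collinear}
Three distinct points $P(\theta_1),P(\theta_2),P(\theta_3)$ are collinear if and
only if $\theta_1+\theta_2+\theta_3\equiv0\pmod\pi$.
\end{lemma}

\begin{proof}
With $t_i=\tan\theta_i$ we have $P(\theta_i)=(t_i,\,2t_i/(1+t_i^2))$.
Collinearity means that the three rows $(1,\,t_i,\,t_i/(1+t_i^2))$ are linearly
dependent. Multiply row $i$ by $1+t_i^2$, subtract the last column from the
middle one, and swap these two columns. The determinant becomes
\[
\det(1+t_i^2,\ t_i,\ t_i^3)_{i=1}^3
=(t_1+t_2+t_3-t_1t_2t_3)\prod_{i<j}(t_j-t_i).
\]
The product is nonzero, and the factor before it equals
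$\sin(\theta_1+\theta_2+\theta_3)/(\cos\theta_1\cos\theta_2\cos\theta_3)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:960}]
Write $n=6m+s$ with $m\ge12$ and $0\le s\le5$. In $\Gamma=\ZZ/7m\ZZ$, let $H$ be
the subgroup of multiples of $7$, and let $T\subset H$ consist of the first $s$
terms of the list $0,7,-7,14,-14$. Put
\[
A=(\Gamma\setminus H)\cup T,
\]
and identify $x\in A$ with the point $P(\pi x/(7m))$. This is legitimate because
the element $7m/2$, when it exists, lies in $H\setminus T$. We obtain $n$
points. By Lemma~\ref{lem:collinear}, the only element that can be collinear
with two given elements $x,y$ is $z=-x-y$. So no four points are collinear, and
$xy$ is an edge exactly when $z\notin A\setminus\{x,y\}$.

Suppose that $xy$ is an edge with $x\notin H$. Then $z$ is congruent to $0$, $x$
or $y$ modulo $7$, that is,
\[
y\equiv-x,\qquad y\equiv-2x,\qquad\text{or}\qquad x\equiv-2y\pmod 7.
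\]
In each case $y\notin H$. Since $-1$ and $-2$ are quadratic nonresidues modulo
$7$, exactly one of $x,y$ is a quadratic residue. Thus $G_A$ is bipartite on
$\Gamma\setminus H$ and has no edge from there to $T$. It is also bipartite on
$T$. This is trivial for $s\le2$, and for $s\ge3$ the sets $\{0,7,-7\}$ and
$T\cap\{14,-14\}$ are independent, since $x$, $-x$ and $0$ are collinear.

Finally, for each of the $m-s$ elements $z\in H\setminus T$, the map
$x\mapsto-z-x$ splits $\Gamma\setminus H$ into $3m$ pairs, and every such pair
is an edge. Different $z$ give different pairs, so the number of edges is at
least
\[
3m(m-s)=\frac{(n-s)(n-7s)}{12}\ge\frac{n^2}{12}-\frac{10n}{3}.\qedhere
\]
\end{proof}

\section[Problem 987]{Small exponential sums, one digit at a time}\label{sec:987}

\subsection{Introduction}

Write $e(t)=e^{2\pi it}$. For a sequence $(x_n)_{n\ge0}$ in $\RR/\ZZ$ and an
integer $k\ge1$, let
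\[
S_N(k)=\sum_{0\le n<N}e(kx_n),\qquad A_k=\sup_{N\ge1}|S_N(k)|.
\]
Erd\H{o}s \cite{Er64,Er65} asked whether $\limsup_N|S_N(k)|$ can be $o(k)$.
Clunie \cite{Clunie} gave a sequence with $A_k\le k$, and showed that for every
sequence $\limsup_N|S_N(k)|\gg\sqrt k$ for infinitely many $k$. The question was
answered by \cite[Theorem~3.1]{APSSV}, which reads as follows.

\begin{theorem}\label{thm:987}
Some sequence in $\RR/\ZZ$ satisfies $A_k\ll\sqrt{k\log 2k}$ for all $k\ge1$.
\end{theorem}

Up to an affine change of variable, our sequence is a van der Corput sequence
with scrambled digits in the sense of Owen \cite{Owen}, as is the one in
\cite{APSSV}. What differs is how the digits are selected and how the sums are
estimated. The only outside fact needed is Hoeffding's inequality
\cite{Hoeffding}: a sum of at most $q$ numbers from $[-1,1]$, taken with
independent uniform signs, exceeds $t>0$ in absolute value with probability at
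most $2e^{-t^2/(2q)}$.

\subsection{Choosing one digit}

Put $D(q)=7\sqrt{q\log2q}$.

\begin{lemma}\label{lem:signs}
Let $q\ge1$ be an integer and let $y\colon\ZZ_{\ge0}\to q^{-1}\ZZ$ have period
$q$. There is a function $\eps\colon\ZZ_{\ge0}\to\{-1,1\}$ of period $2q$ such
that
\[
\Bigl|\sum_{0\le n<N}\eps(n)\,e(ky(n))\Bigr|\le D(q)
\qquad\text{for all }N\ge0\text{ and }k\in\ZZ.
\]
\end{lemma}

\begin{proof}
Choose $\eps(0),\dots,\eps(q-1)$ independently and uniformly, and extend by the
rule $\eps(n+q)=-\eps(n)$. Call the sum $T_k(N)$. It depends on $k$ only modulo
$q$, and
\[
T_k(N+q)=T_k(q)-T_k(N).
\]
In particular $T_k$ has period $2q$, so it suffices to have
$|T_k(N)|\le D(q)/2$ for $0\le k<q$ and $1\le N\le q$. These $q^2$ sums have
$2q^2$ real and imaginary parts. By Hoeffding's inequality, each part exceeds
$t=\sqrt{6q\log2q}$ in absolute value with probability at most $1/(4q^3)$. Hence
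for some choice of signs none of them does, and then
$|T_k(N)|\le\sqrt2\,t<D(q)/2$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:987}]
Start with $y_0=0$. Given $y_m\colon\ZZ_{\ge0}\to2^{-m}\ZZ$ of period $2^m$,
take $\eps_m$ from Lemma~\ref{lem:signs} with $q=2^m$, and set
\[
y_{m+1}=y_m+2^{-m-1}\eps_m .
\]
This function has period $2^{m+1}$ and values in $2^{-m-1}\ZZ$, so the process
continues. Let $x_n=\lim_{m\to\infty}y_m(n)$.

Fix $k$ and $N$, and write $U_m=\sum_{n<N}e(ky_m(n))$ and $\theta_m=\pi k/2^m$.
Since $e^{\pm i\theta}=\cos\theta\pm i\sin\theta$, we have
\begin{equation}\label{eq:recursion}
U_{m+1}=U_m\cos\theta_m+i\sin\theta_m\sum_{n<N}\eps_m(n)\,e(ky_m(n)),
\end{equation}
and therefore
\[
|U_{m+1}|\le|\cos\theta_m|\,|U_m|+|\sin\theta_m|\,D(2^m).
\]
There is an $m$ for which $k/2^{m-1}$ is an odd integer. For this $m$ we have
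$\cos\theta_m=0$, so the term $|U_m|$ disappears. Iterate from this index on,
using $|\cos\theta_m|\le1$ at the later steps. As $U_m\to S_N(k)$, we obtain
\begin{equation}\label{eq:master}
|S_N(k)|\le\sum_{m\ge0}|\sin\theta_m|\,D(2^m)
\le\sum_{2^m\le k}D(2^m)+\pi k\sum_{2^m>k}\frac{D(2^m)}{2^m}.
\end{equation}
The terms of both sums decay geometrically as $2^m$ moves away from $k$. The
right side is thus $O(D(k))$, uniformly in $N$.
\end{proof}

\subsection{Removing the logarithm}

The logarithm came only from the union bound in Lemma~\ref{lem:signs}. It can be
removed with the following theorem of Spencer \cite{Spencer}: there is an
absolute constant $K$ such that any vectors $w_1,\dots,w_d\in[-1,1]^d$ admit
signs $\eps_1,\dots,\eps_d$ with $\|\eps_1w_1+\dots+\eps_jw_j\|_\infty\le K\sqrt d$
for every $j\le d$.

\begin{theorem}\label{thm:sharp}
Some sequence in $\RR/\ZZ$ satisfies $A_k\ll\sqrt k$ for all $k\ge1$.
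\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lem:signs}, obtain $\eps(0),\dots,\eps(q-1)$ by
applying Spencer's theorem with $d=2q$ to the vectors
\[
\bigl(\cos2\pi ky(n),\ \sin2\pi ky(n)\bigr)_{0\le k<q}\qquad(0\le n<q),
\]
followed by $q$ zero vectors. This gives $|T_k(N)|\le2K\sqrt q$ for $N\le q$, so
the lemma holds with $D(q)=4K\sqrt q$. Now apply \eqref{eq:master}.
\end{proof}

By Clunie's lower bound, Theorem~\ref{thm:sharp} is best possible apart from the
constant.

\section[Problem 1091]{Critical graphs with few chords from an odd wheel}\label{sec:1091}

\subsection{Introduction}

A \emph{chord} of a cycle is an edge that joins two of its vertices but does not
belong to it. Voss \cite{Voss} found an odd cycle with two or more chords in
every $K_4$-free graph of chromatic number $4$. Erd\H{o}s asked whether
arbitrarily many chords are forced once all subgraphs up to a large order are
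$3$-colorable \cite[Problem~1091]{Bloom}. The negative answer in
\cite[Theorem~4.1]{APSSV} is the case $n=20m+31$, $m\ge1$, of the next theorem,
with ten chords in place of nine. A graph is \emph{$2$-degenerate} if each of
its nonempty subgraphs has minimum degree at most $2$. Greedy coloring shows
that such a graph is $3$-colorable.

\begin{theorem}\label{thm:1091}
For every odd $n\ge13$ there is an explicit $K_4$-free graph $G$ on $n$ vertices
such that
\begin{enumerate}
\item $\chi(G)=4$;
\item all proper subgraphs of $G$ are $2$-degenerate;
\item no cycle of $G$ has more than $9$ chords, or more than $5$ if
$n\equiv5\pmod8$.
\end{enumerate}
\end{theorem}

Our graph is an odd wheel with a Haj\'os join performed on each spoke. Like the
graph in \cite{APSSV}, it is a critical graph with only one vertex of degree
above $3$, a class going back to Gallai \cite{Gallai}. The pendant odd cycles
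and the argument for (2) are taken from \cite{APSSV}.

\subsection{The construction}

Write $n=4\ell+2p+1$ with $\ell\ge3$ odd and $0\le p\le3$. Note that $p=0$ when
$n\equiv5\pmod8$. Take disjoint cycles $Z=z_1\cdots z_\ell$ and
$L_1,\dots,L_\ell$, where $L_i$ is a pentagon for $i\le p$ and a triangle for
$i>p$. Mark one vertex $t_i$ of each $L_i$ and add the edge $t_iz_i$. Finally,
join a new vertex $v$ to all unmarked vertices of $L_1,\dots,L_\ell$; see
Figure~\ref{fig:wheel}. The resulting graph $G$ has $n$ vertices, every vertex
other than $v$ has degree $3$, and $G-v$ is connected.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[b/.style={circle,fill,inner sep=1.5pt},
                    w/.style={circle,draw,fill=white,inner sep=1.5pt}]
\foreach \a in {18,90,162,234,306}{
  \draw (\a:0.7)--(\a+72:0.7);
  \draw (\a:0.7)--(\a:1.3)--(\a-11:1.9)--(\a+11:1.9)--(\a:1.3);
  \node[b] at (\a:0.7){}; \node[b] at (\a:1.3){};
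  \node[w] at (\a-11:1.9){}; \node[w] at (\a+11:1.9){};
}
\node at (0,0){$Z$};
\end{tikzpicture}
\caption{The graph $G-v$ for $n=21$. The white vertices are the neighbors of $v$.}
\label{fig:wheel}
\end{figure}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:1091}]
Let $H$ be a nonempty subgraph of minimum degree at least $3$. It contains a
vertex other than $v$, and with each such vertex it contains all three incident
edges. As $G-v$ is connected, $H=G$. This proves (2). It also shows that $G$ is
$K_4$-free and that $\chi(G)\le\chi(G-v)+1\le4$.

In a proper $3$-coloring, every odd cycle uses the color of $v$. On $L_i$ this
color can appear only at $t_i$. It is then missing from the odd cycle $Z$, which
is a contradiction. This proves (1).

The edges $t_iz_i$ are bridges of $G-v$. So a cycle avoiding $v$ is one of
$Z,L_1,\dots,L_\ell$ and has no chord. Let $C$ be a cycle through $v$, and
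consider the path $P=C-v$. If $P$ meets $L_i$ then it has an end there, because
only one edge of $G-v$ leaves $L_i$. Thus $P$ meets at most two of the $L_i$,
and it contains at most $8$ neighbors of $v$, or at most $4$ if $p=0$. Two of
these are adjacent to $v$ along $C$, which leaves at most $6$ chords at $v$, or
at most $2$ if $p=0$.

A bridge with both ends on $P$ belongs to $P$, so it is not a chord. Also $P$
cannot return to one of the cycles $Z,L_1,\dots,L_\ell$ after leaving it. It
therefore meets at most three of them, each in a subpath, and each contains at
most one chord of $C$. This adds at most $3$ chords and proves (3).
\end{proof}

\section[Problem 990]{Sparse Erd\H{o}s--Tur\'an fails by counting sign changes}\label{sec:990}

\subsection{Introduction}

Let $f(z)=a_0+a_1z+\dots+a_dz^d$ with $a_0a_d\ne0$. Write $\nu(f)$ for the
number of nonzero coefficients and $M(f)=|a_0a_d|^{-1/2}\sum_j|a_j|$. For an
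interval $I=[\alpha,\beta)\subseteq[0,2\pi)$, let $N_f(I)$ count, with
multiplicity, the zeros whose argument lies in $I$. Erd\H{o}s and Tur\'an
\cite{ET} bounded $|N_f(I)-d|I|/(2\pi)|$ by $O(\sqrt{d\log M(f)})$, and
Erd\H{o}s \cite{Er64} asked whether $\nu(f)$ can take the place of $d$ under the
square root. The following is \cite[Theorem~5.1]{APSSV}.

\begin{theorem}\label{thm:990}
No constant $C$ makes the inequality
\[
\Bigl|N_f(I)-\frac{|I|}{2\pi}\,d\Bigr|\le C\sqrt{\nu(f)\log M(f)}
\]
valid for all $f$ and $I$.
\end{theorem}

We use the same exponents as \cite{APSSV} and reach the same parameters, namely
$\nu(f)=N+2$, $M(f)<3$ and $N+1$ positive zeros. Our zeros are distinct. They
come from the familiar device of separating the scales of the monomials, which
is also used to show that Descartes' rule of signs is sharp.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:990}]
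Fix $N\ge1$, put $\delta=1/(10N)$, and define the alternating sequence
\[
s_0=1,\qquad s_j=(-1)^j\delta\quad(1\le j\le N),\qquad s_{N+1}=2(-1)^{N+1}.
\]
For an integer $K\ge2$, let
\[
f(z)=s_0+\sum_{i=1}^{N+1}(s_i-s_{i-1})\,z^{K^{i-1}}.
\]
Whatever $K$ is, we have $\nu(f)=N+2$ and
$M(f)=(4+2N\delta)/\sqrt{2+\delta}<4.2/\sqrt2<3$.

Consider the increasing points $x_j=\exp(-K^{1/2-j})\in(0,1)$, where
$0\le j\le N+1$. As $K\to\infty$, the number
$x_j^{K^{i-1}}=\exp(-K^{i-j-1/2})$ tends to $1$ if $i\le j$ and to $0$ if $i>j$.
The sum telescopes, so $f(x_j)\to s_j$. For large $K$ the values
$f(x_0),\dots,f(x_{N+1})$ therefore alternate in sign, and $f$ has at least
$N+1$ positive zeros.

Take $I=[0,\pi/d)$, where $d=K^N$. The left side of the proposed inequality is
at least $N+\frac12$, while the right side is at most $C\sqrt{(N+2)\log3}$. The
inequality fails for large $N$.
\end{proof}

\section[Problem 1141]{Primes of the form \texorpdfstring{$n-ak^2$}{n-ak2}}\label{sec:nt}

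Fix an integer $a\ge1$. Say that a positive integer $n$ has property $P_a$ if
$n-ak^2$ is prime for all $k\ge1$ with $(k,n)=1$ and $ak^2<n$. The following is
\cite[Theorem~6.1]{APSSV}.

\begin{theorem}\label{thm:nt}
Only finitely many $n$ have property $P_a$.
\end{theorem}

Step 1 below follows \cite{APSSV}. Step 2 is the method of Vinogradov and Linnik
\cite{VL}, as presented by Pollack \cite[Section~3]{Pollack}. We need one small
prime residue where Pollack finds many, so no estimate for smooth numbers
enters. We quote two classical bounds, valid for every real nonprincipal
character $\chi$ modulo $q$, every $t\ge1$ and every $\eps>0$:
\begin{equation}\label{eq:inputs}
\sum_{m\le t}\chi(m)\ll_\eps t^{1/2}q^{3/16+\eps},
\qquad\qquad L(1,\chi)\gg_\eps q^{-\eps}.
\end{equation}
The first is due to Burgess \cite{Burgess}; see the case $r=2$ of
\cite[Proposition~2.1]{Pollack}. The second is Siegel's theorem
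\cite[Theorem~11.14]{MV}.

\begin{proof}[Proof of Theorem~\ref{thm:nt}]
Suppose that $n$ is large and has property $P_a$. Put $q=4an$ and $x=q^{9/20}$.
The Kronecker symbol $\chi=(\frac q\cdot)$ is a real character modulo $q$,
possibly principal. We use the standard bound $2^{\omega(q)}=q^{o(1)}$, where
$\omega$ counts distinct prime factors.

\smallskip\noindent\textit{Step 1: no prime $p\le x$ has $\chi(p)=1$.}
For such a prime we would have $p\nmid an$, and $ak_0^2\equiv n\pmod p$ for some
$k_0$. By M\"obius inversion, the number of $k\equiv k_0\pmod p$ with
$1\le k<\sqrt{n/a}$ and $(k,n)=1$ is
\[
\frac{\varphi(n)}{n}\cdot\frac{\sqrt{n/a}}{p}+O(2^{\omega(n)})\ge q^{1/20-o(1)}\ge2,
\]
since $\varphi(n)/n\ge2^{-\omega(n)}$. Two such $k$ give two different primes
$n-ak^2$ that are both divisible by $p$, which is absurd.

\smallskip\noindent\textit{Step 2: a divisor sum.}
Let $r(m)=\sum_{d\mid m}\chi(d)$ and $R=\sum_{m\le x}r(m)$. By Step 1 and
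multiplicativity, for $m\le x$ we have $r(m)=1$ if $m$ is a square times a
squarefree divisor of $q$, and $r(m)=0$ otherwise. Hence
\begin{equation}\label{eq:R}
R/x\le2^{\omega(q)}x^{-1/2}=q^{-9/40+o(1)}.
\end{equation}
This rules out a principal $\chi$, for which $r\ge1$. So \eqref{eq:inputs}
applies. With $y=q^{2/5}$ we have
\[
R=\sum_{d\le y}\chi(d)\Bigl\lfloor\frac xd\Bigr\rfloor
+\sum_{b\le x/y}\ \sum_{y<d\le x/b}\chi(d)
=xL(1,\chi)+O\bigl(y+xy^{-1/2}q^{3/16+o(1)}\bigr).
\]
Here Burgess's bound is applied to each inner sum and, by partial summation, to
the tail $\sum_{d>y}\chi(d)/d$. The error term is at most $xq^{-1/80+o(1)}$.
Together with \eqref{eq:R} this gives $L(1,\chi)\le q^{-1/80+o(1)}$, which
contradicts Siegel's theorem for large $n$.
\end{proof}

\end{document}
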